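\documentclass[12pt]{amsart}
\usepackage[margin=1in,includeheadfoot]{geometry}
\usepackage{amsmath,amssymb,slashed,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cL}{\mathcal L}
\newcommand{\cT}{\mathcal T}
\newcommand{\bfe}{\mathbf e}
\newcommand{\bfj}{\mathbf j}

\begin{document}

\title[Super-Liouville equation with a Yamabe type term]{Infinitely many solutions of the super-Liouville equation with a spinorial Yamabe type term}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the super-Liouville equation with a spinorial Yamabe type term has infinitely many solutions on every closed Riemann surface of genus at least two, for every spin structure, when the coefficient of the Yamabe term is a small constant outside a countable set. The solutions blow up in a new way. Their function parts converge uniformly, while their spinors concentrate along a closed curve. This curve is determined by a free boundary problem for the Liouville equation.
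\end{abstract}
\maketitle

\section{Introduction}

For conformally invariant equations on surfaces, blow-up analysis is usually a step towards an existence theory. The model case is the Liouville equation
$$-\Delta_g u=2e^{2u}-K_g$$
on a Riemann surface $(M,g)$ with Gauss curvature $K_g$. Its blow-up theory is due to Brezis-Merle \cite{BM}, Li-Shafrir \cite{LS} and Li \cite{Li}.

Jost-Wang-Zhou \cite{JWZ} coupled this equation to a spinor $\psi$ through the Dirac operator $\slashed D_g$. The compactness properties of the resulting super-Liouville equation were studied in \cite{JWZ,JWZZ,JZZ,LZ}. A second conformally invariant problem is the spinorial Yamabe type equation $\slashed D_g\psi=H|\psi|^2\psi$, which describes surfaces of mean curvature $H$ in $\R^3$, see \cite{Am}. Liu-Wei \cite{LW} combined the two problems into the system
\begin{equation}\label{eq:main}
\begin{cases}
-\Delta_g u=2e^{2u}-e^u|\psi|^2-K_g,\\
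\slashed D_g\psi=-e^u\psi-2F|\psi|^2\psi,
\end{cases}\quad\text{in }M,
\end{equation}
where $F\in C^1(M)$. For sequences of solutions with bounded energy $\int_M(e^{2u}+|\psi|^4)$, they showed that the blow-up set is finite, proved energy identities and computed the local masses.

This paper is about the existence of solutions of \eqref{eq:main}. On the round sphere and on flat tori, eigenspinors of constant length give explicit solutions for every constant $F\ne-\frac14$. In higher genus these are not available. Moreover, the Gauss-Bonnet formula rules out solutions with $\psi\equiv0$, so there is no trivial solution to start from. We know of no existence theorem for \eqref{eq:main} on such surfaces in the literature. The min-max theorem of Jevnikar-Malchiodi-Wu \cite{JMW1} concerns a system without the quartic term and with the opposite sign of $e^{2u}$, for which the scalar part of the functional is convex. The results of \cite{JMW2,HZ} concern the sphere and the opposite sign of the coupling.

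Our main result is the following.

\begin{thm}\label{thm:1}
Let $(M,g)$ be a closed Riemann surface of genus at least two with a fixed spin structure. There are $\mu_0>0$ and a set $Z\subset(-\mu_0,\mu_0)$, which contains $0$ and has no non-zero accumulation point, with the following property. For every constant $F\equiv\mu\in(-\mu_0,\mu_0)\setminus Z$, the system \eqref{eq:main} has infinitely many smooth solutions with pairwise distinct energies.
\end{thm}

The solutions can be described precisely, and $F$ only has to be constant near one curve. Elsewhere it may be large and may change sign.

\begin{thm}\label{thm:2}
For each $\mu$ as in Theorem \ref{thm:1} there are a real analytic, non-separating, simple closed curve $\gamma_\infty$ and a Lipschitz function $u_\infty$ such that the following holds. Let $F\in C^1(M)$ be equal to $\mu$ in a neighborhood of $\gamma_\infty$. Then \eqref{eq:main} has a classical solution $(u_k,\psi_k)$ for every large integer $k$ of a parity fixed by the spin structure. As $k\to\infty$,
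\begin{itemize}
\item[(1)] $u_k\to u_\infty$ uniformly on $M$, and $\psi_k\to0$ locally uniformly on $M\setminus\gamma_\infty$;
\item[(2)] $e^{u_k}|\psi_k|^2dM$ converges weakly to $\frac{\pi}{2|\mu|}$ times the length measure of $e^{2u_\infty}g$ on $\gamma_\infty$;
\item[(3)] $\int_M|\psi_k|^4dM=\pi k/\mu^2+O(1)$, and every point of $\gamma_\infty$ is a blow-up point of $\psi_k$.
\end{itemize}
The metric $e^{2u_\infty}g$ has curvature $2$ in $M\setminus\gamma_\infty$. Seen from either side, $\gamma_\infty$ is a concave boundary of constant geodesic curvature $-\frac{\pi}{4|\mu|}$.
\end{thm}

In Theorem \ref{thm:2} the quantity $\|u_k\|_{L^\infty}+\|\psi_k\|_{L^2}$ is bounded. For $F\equiv0$ such a bound gives compactness by linear elliptic theory. With the Yamabe term it does not even make the blow-up set finite. Thus the bound on $\int|\psi|^4$ in \cite[Theorem 1.1]{LW} cannot be dropped.

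\begin{rem}
We do not solve the existence problem for general $F$. In particular, the case $F\equiv0$, large constants and the constants in $Z$ are not covered. The non-zero points of $Z$ come from resonances of a limit Dirac operator, see Proposition \ref{prop:zigzag}.
\end{rem}

The scheme of approximate solutions, linear estimates and a fixed point argument is the usual one for concentration on curves. See Malchiodi-Montenegro \cite{MM}, del Pino-Kowalczyk-Wei \cite{dPKW} and, for solutions with an oscillating phase, Mahmoudi-Malchiodi-Montenegro \cite{MMM}. Our profile is the pull-back of a Killing spinor by $z\mapsto e^{ikz}$, and such solutions of the critical Dirac equation are known, see \cite{Am,BF}. Blow-up sequences with unbounded energy for the spinorial Yamabe equation on tori and product manifolds were recently given by Wei-Xu \cite{WX}. Three features are specific to \eqref{eq:main}.
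\begin{itemize}
\item[(1)] The curve is a geodesic of a metric which is itself unknown. We find both by minimizing the Liouville action plus a systole.
\item[(2)] This metric is rotationally symmetric near the curve, although $M$ has no symmetry. An ordinary differential equation therefore gives an approximate solution with an exponentially small error.
\item[(3)] By conformal invariance, the linearization at the profile has a kernel whose dimension grows like $k$. The coupling with $u$ removes this degeneracy, apart from the symmetries of the system. At the edge of the kernel the spinor leaves the curve, where it sees the non-elliptic zigzag boundary condition of \cite{Sch,BFSV}.
\end{itemize}

In Section \ref{sec:limit} we solve the free boundary problem, and in Section \ref{sec:zigzag} we study the limit Dirac operator. Section \ref{sec:profile} contains the profile and the approximate solutions. The linear estimate is proved in Section \ref{sec:linear}, and the two theorems in Section \ref{sec:proof}.

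\section{Normalization and the limit problem}\label{sec:limit}

In this section we fix the notation and construct the limit curve and the limit metric.

Let $\mu\neq0$ and $D=-\operatorname{sgn}(\mu)\slashed D_g$. After replacing $(e^u,\psi)$ by $(|\mu|e^u,|\mu|^{-1/2}\psi)$, the system \eqref{eq:main} becomes
\begin{equation}\label{eq:norm}
-\Delta u+K_g=2\mu^2e^{2u}-e^u|\psi|^2,\qquad D\psi=\big(\mu e^u+2\mu^{-1}F|\psi|^2\big)\psi .
\end{equation}
It is invariant under $(g,u,\psi)\mapsto(e^{2f}g,u-f,e^{-f/2}\psi)$, so we may change $g$ conformally. We write $\langle\cdot,\cdot\rangle$ for the real part of the Hermitian product, $\|\cdot\|$ for $L^2$ norms, and $\psi_1,\psi_2$ for the two half-spinor components of $\psi$.

On a flat cylinder with coordinate $z=x+iy$, $x\in\R/2\pi\mathbb Z$, spinors are periodic or antiperiodic $\mathbb C^2$-valued functions. In a suitable parallel frame,
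$$D=-i\sigma_1\partial_x+J\partial_y,\qquad
\sigma_1=\begin{pmatrix}0&1\\1&0\end{pmatrix},\quad
J=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\quad
\sigma_3=\begin{pmatrix}1&0\\0&-1\end{pmatrix}.$$
The spinor bundle of $M$ carries an antilinear isometry $\bfj$ which commutes with $D$ and satisfies $\bfj^2=-1$. On the cylinder, $\bfj\psi=J\bar\psi$ up to a constant phase.

\begin{defn}
Let $\nu\in\R$ and $\kappa>0$. Let $\gamma$ be an embedded closed $C^3$ curve, and let $U$ be continuous on $M$ and $C^3$ up to $\gamma$ from both sides. We call $(\gamma,U)$ a \emph{creased metric of type} $(\nu,\kappa)$ if $e^{2U}g$ has curvature $\nu$ in $M\setminus\gamma$ and if, on either side, the length element of $\gamma$ has logarithmic derivative $\kappa/2$ along the unit normal pointing into that side.
\end{defn}

Let $2\pi L$ be the length of $\gamma$ in this metric. In Fermi coordinates on either side, the metric is $ds^2+L^2f(s)^2dx^2$, where $f''=-\nu f$, $f(0)=1$ and $f'(0)=\kappa/2$. Put $dy=\pm ds/(Lf)$. Then $z=x+iy$ is continuous and holomorphic off $\gamma$, hence holomorphic across $\gamma$. In particular $\gamma$ is analytic. We always change $g$ so that $g=|dz|^2$ on this collar. There $U$ is an even function of $y$, and
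\begin{equation}\label{eq:collar}
U_{yy}=-\nu e^{2U}\ \ (y\ne0),\qquad e^{U(0)}=L,\qquad U_y(0^+)=b:=\kappa L/2 .
\end{equation}

\begin{prop}\label{prop:flat}
For every $\kappa>0$ there is a creased metric of type $(0,\kappa)$ whose curve is non-separating.
\end{prop}

\begin{proof}
By scaling we may take $\kappa=1$. Let $g$ be the hyperbolic metric. Call a rectifiable loop admissible if it is not null-homologous mod $2$. For continuous $u$, let $\ell(u)$ be the infimum of $\int_\gamma e^uds$ over admissible loops. It is attained. A minimizer is simple, since otherwise it splits into two shorter loops, one of which is admissible. The function $\ell$ is continuous under uniform convergence. Put $\mathcal D(u)=\frac12\int_M|\nabla u|^2-\int_Mu$.

\medskip\noindent\textbf{Step 1.} $\mathcal D+\ell$ has a minimizer in $H^1\cap C^0$.

For $\tau>0$ let $H_\tau=e^{\tau\Delta}$, and consider $\mathcal D(u)+\ell(H_\tau u)$ on $H^1$. Let $r_0$ be less than the injectivity radius. An admissible loop contains points at every distance $s\in[0,r_0]$ from its starting point. Pushing $ds/r_0$ forward to the first such points gives a probability measure on the loop. This measure is at most $r_0^{-1}$ times arc length, and it gives mass at most $2r/r_0$ to each ball of radius $r$. It is therefore bounded in $H^{-1}$. By Jensen's inequality,
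$$\ell(H_\tau u)\ge r_0\exp(\bar u-C\|\nabla u\|),$$
where $\bar u$ is the mean of $u$. So the functional is coercive, uniformly in $\tau$, and it has minimizers $u_\tau$ which are bounded in $H^1$.

Let $\gamma_\tau$ be a shortest loop for $H_\tau u_\tau$. Varying $u$ with $\gamma_\tau$ fixed gives
$$\Delta u_\tau=H_\tau\lambda_\tau-1,\qquad \lambda_\tau=e^{H_\tau u_\tau}ds|_{\gamma_\tau}.$$
In particular $\Delta u_\tau\ge-1$, so $u_\tau\le C$. Two points of $\gamma_\tau$ in a ball of radius $r$ are joined by a path of weighted length at most $Cr$. Closing up the two arcs of $\gamma_\tau$ with this path gives two loops, one of which is admissible. By minimality, the other arc has weighted length at most $Cr$. Hence $\lambda_\tau(B_r)\le Cr$, and the Green potentials of $\lambda_\tau$ are bounded in $C^{1/2}$. Along a subsequence, $u_\tau$ and $H_\tau u_\tau$ converge uniformly to a function $u\in H^1\cap C^0$. This function minimizes $\mathcal D+\ell$.

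\medskip\noindent\textbf{Step 2.} Regularity.

Let $\gamma$ be a shortest loop for $u$. It is simple and non-separating. The pair $(u,\gamma)$ minimizes $\mathcal D(u)+\int_\gamma e^uds$. In a conformal chart write $e^{2u}g=e^{2U}|dz|^2$. For variations supported in the chart, the functional is $\frac12\int|\nabla U|^2+\int_\gamma e^U|dz|$ up to a constant. Thus $\Delta U=\lambda:=e^U|dz|\big|_\gamma$.

Let $\Phi_s$ be the flow of a compactly supported vector field $X$. The variation $(U\circ\Phi_s+\frac s2\operatorname{div}X,\ \Phi_s^{-1}\gamma)$ shows that the trace-free part of the distribution
$$\nabla U\otimes\nabla U-\nabla^2U-(\mathbf t\otimes\mathbf t)\lambda$$
is divergence free, where $\mathbf t$ is the unit tangent of $\gamma$. This is the analogue of the holomorphic quadratic differential of \cite{JWZ}. By Weyl's lemma there is a function $\Theta$, holomorphic in the whole chart, such that $\partial_z^2e^{-U}=\Theta e^{-U}$ off $\gamma$.

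By the Schoenflies theorem, each point of $\gamma$ has a simply connected neighborhood $N$ which $\gamma$ cuts into two simply connected pieces. On these pieces $U$ is harmonic, so $e^{-U}=|\varphi_\pm|^2$ with $\varphi_\pm$ holomorphic and $\varphi_\pm''=\Theta\varphi_\pm$. Hence both functions extend to $N$, and $|\varphi_+|=|\varphi_-|\ne0$ on $\gamma$. They are not proportional, because $\lambda\neq0$. Their Wronskian is therefore a non-zero constant, and $\varphi_+/\varphi_-=e^{iz'}$ defines a local coordinate $z'=x'+iy'$ in which $\gamma=\{y'=0\}$. In this coordinate $U=\pm|y'|+\text{const}$. The equation $\Delta U=\lambda$ selects the plus sign and gives $e^{-U}U_{y'}(0^+)=\frac12$.
\end{proof}

Let $\Omega$ be $M$ cut open along $\gamma$, with boundary circles $\gamma^\pm=\{y=0^\pm\}$. It is connected. For a function $v$ on $\Omega$ with traces $v_\pm$, define $w$ and $\eta$ by $v_\pm=w\pm b\eta$. Suppose that $U$ is varied by $v$ and the curve is moved to $y=-\eta(x)$. Then the relations $v_\pm=w\pm b\eta$ linearize the continuity of $U$, and the remaining conditions linearize to
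\begin{equation}\label{eq:trans}
-\Delta v-2\nu e^{2U}v=0\ \text{ in }\Omega,\qquad
\partial_yv_\pm=-\eta_{xx}-\nu L^2\eta\pm bw\ \text{ on }\gamma^\pm .
\end{equation}
Put
$$Q(v)=\int_\Omega\big(|\nabla v|^2-2\nu e^{2U}v^2\big)+2b\int_0^{2\pi}\big(w^2+\eta_x^2-\nu L^2\eta^2\big)dx .$$
Let $R$ and $R_\pm$ denote the left side minus the right side in the equations \eqref{eq:trans}. Integration by parts gives
\begin{equation}\label{eq:Q}
Q(v)=\int_\Omega vR-\int_0^{2\pi}(v_+R_+-v_-R_-)\,dx .
\end{equation}

\begin{prop}\label{prop:family}
For $(\nu,\kappa)$ near $(0,\frac\pi2)$ there are creased metrics of type $(\nu,\kappa)$ with non-separating curves. Pulled back to a fixed surface $\Omega$, they depend real analytically on $(\nu,\kappa)$ in $C^{6,\alpha}(\overline\Omega)$. Moreover $Q(v)\ge c\|v\|^2_{H^1(\Omega)}$ with a uniform $c>0$.
\end{prop}

\begin{proof}
For $\nu=0$ the lower bound is the Poincar\'e inequality on the connected surface $\Omega$, since a constant $v$ has $w=v$. By the trace theorem it persists for nearby metrics and small $\nu$.

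Start from the metric of Proposition \ref{prop:flat} with $\kappa=\frac\pi2$. Pull the curve $y=-\eta(x)$ back to $\gamma$ by the map $(x,y)\mapsto(x,y-\eta(x)\vartheta(y))$, where $\vartheta$ is a cut-off function. The defining conditions become an analytic equation for $(U,\eta)\in C^{6,\alpha}(\overline\Omega)\times C^{7,\alpha}(S^1)$. Its linearization consists of $v_+-v_-=2b\eta$ and \eqref{eq:trans}. Up to compact terms, the first relation and the difference of the two boundary conditions form the standard transmission problem for $\Delta v$, and the sum of the boundary conditions then determines $\eta_{xx}$. So the linearization is Fredholm of index zero. It is injective by \eqref{eq:Q}, and the analytic implicit function theorem applies.
\end{proof}

In particular $L=L(\nu,\kappa)$ is continuous. The collars can be taken of a fixed width, and the collar coordinates and the modified metrics $g$ can be chosen to depend continuously on $(\nu,\kappa)$.

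\section{The limit Dirac operator}\label{sec:zigzag}

In this section we define the set $Z$. We consider spinors on $\Omega$ with the zigzag boundary condition
\begin{equation}\label{eq:zigzag}
\chi_2=0\ \text{ on }\gamma^+,\qquad \chi_1=0\ \text{ on }\gamma^- .
\end{equation}
The boundary term in Green's formula for $D$ vanishes for such spinors. It also vanishes under the opposite condition, in which the two components are interchanged.

\begin{prop}\label{prop:zigzag}
There are $\mu_0>0$ and a set $Z$ as in Theorem \ref{thm:1} with the following property. Let $\mu\in(-\mu_0,\mu_0)\setminus Z$. Then there is $C$ such that, for the metrics of type $(2\mu^2,\kappa)$ with $\kappa$ close enough to $\frac\pi2$,
\begin{equation}\label{eq:Z}
\|\chi\|\le C\|(D-\mu e^U)\chi\|\qquad\text{for all }\chi\in H^1(\Omega)\text{ satisfying \eqref{eq:zigzag}}.
\end{equation}
\end{prop}

\begin{proof}
By conformal covariance we may use the Dirac operator of $e^{2U}g$, again called $D$, and consider $D-\mu$. We pull back to the fixed surface $\Omega$ and identify the spinor bundles as in \cite{BG}. The coefficients of $D$ are then analytic in $(\nu,\kappa)$.

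\medskip\noindent\textbf{Step 1.} Definition of $Z$.

Let $\kappa=\frac\pi2$, and let $\nu=2\mu^2$ be real and small. We allow $\mu$ to be imaginary. The Dirichlet problem for $D^2$ is uniquely solvable by unique continuation, and hence so is the Dirichlet problem for $D^2-\mu^2$. Let $\chi_1$ solve $D^2\chi_1=\mu^2\chi_1$ with boundary values $\phi$ on $\gamma^+$ and $0$ on $\gamma^-$, and put $\cT_1\phi=D\chi_1|_{\gamma^-}$. Define $\cT_2$ in the same way, interchanging the two components and the two circles. By boundary regularity these operators are compact between the $H^{1/2}$ spaces. They are analytic in $\nu$. So $\cT(\nu)=\cT_2\cT_1$ extends holomorphically to a disc around $0$.

For $\mu\ne0$, the number $\mu^2$ is an eigenvalue of $\cT(\nu)$ if and only if the following problem has a non-zero solution:
\begin{equation}\label{eq:P}
D^2\chi=\mu^2\chi,\quad \chi\text{ satisfies \eqref{eq:zigzag}},\quad (D-\mu)\chi\text{ satisfies the opposite condition}.
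\end{equation}
Indeed, with $\phi=\chi_1|_{\gamma^+}$ the last condition reads $\mu\chi_2|_{\gamma^-}=\cT_1\phi$ and $\mu\phi=\cT_2(\chi_2|_{\gamma^-})$.

Let $\nu<0$, so that $\mu$ is imaginary. If $\chi$ solves \eqref{eq:P}, then $(D+\mu)(D-\mu)\chi=0$. Green's formula gives first $(D-\mu)\chi=0$ and then $\chi=0$. Thus the holomorphic family $I-2\nu^{-1}\cT(\nu)$ on the punctured disc is invertible at some point. By the analytic Fredholm theorem \cite[Theorem VI.14]{RS}, it is invertible outside a discrete subset of the punctured disc. Let $Z$ consist of $0$ and the real $\mu$ for which $2\mu^2$ is in this subset, and take $\mu_0$ small.

\medskip\noindent\textbf{Step 2.} The estimate.

Suppose that \eqref{eq:Z} fails. Then there is a sequence with $\kappa\to\frac\pi2$, $\|\chi\|=1$ and $(D-\mu)\chi\to0$. Let $\vartheta$ be a cut-off function equal to $1$ near $\gamma^+$ and to $0$ near $\gamma^-$. The spinors $\vartheta\chi_2$ and $(1-\vartheta)\chi_1$ vanish on $\partial\Omega$. By the Lichnerowicz formula they are bounded in $H^1_0$, so they converge in $L^2$ along a subsequence.

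A weak limit $\chi^\infty$ satisfies $D\chi^\infty=\mu\chi^\infty$. Near $\gamma^+$ its second component solves a Dirichlet problem for $D^2-\mu^2$. It is therefore regular up to $\gamma^+$, and so is $\chi_1^\infty=\mu^{-1}D\chi_2^\infty$. The same holds at $\gamma^-$. Hence $\chi^\infty$ solves \eqref{eq:P} and is zero. It follows that
$$\mu\int\vartheta^2|\chi_1|^2=\int\langle\chi_2,D(\vartheta^2\chi_1)\rangle+o(1)=O(\|\vartheta\chi_2\|)+o(1)\to0 .$$
Similarly $(1-\vartheta)\chi_2\to0$ in $L^2$. This contradicts $\|\chi\|=1$.
\end{proof}

\section{The profile and the approximate solutions}\label{sec:profile}

In this section we study rotationally symmetric solutions on the collar. Let $k$ be a large integer such that $e^{ikx/2}$ has the periodicity of the spinors. Put $t=ky$. From now on a prime denotes $d/dt$, and
$$S=\operatorname{sech}t,\qquad T=\tanh t .$$
Where $F=\mu$, the pair $u=u(y)$, $\psi=\sqrt k\,e^{ikx/2}\Psi(t)$ with $\Psi\in\R^2$ solves \eqref{eq:norm} if and only if
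\begin{equation}\label{eq:ode}
\begin{gathered}
\big(\tfrac12\sigma_1+J\partial_t\big)\Psi=W\Psi,\qquad W=2|\Psi|^2+k^{-1}\mu e^u,\\
u''=k^{-1}e^u|\Psi|^2-2k^{-2}\mu^2e^{2u}.
\end{gathered}
\end{equation}
For $k=\infty$ the first equation has the solution
$$\Psi_0=\tfrac12S\,(e^{t/2},e^{-t/2}),\qquad |\Psi_0|^2=S/2,\qquad W=S .$$
For $\xi\ge0$ we define a symmetric operator on pairs of $\mathbb C^2$-valued functions by
\begin{equation}\label{eq:A}
A(\xi)\begin{pmatrix}p\\ r\end{pmatrix}=
\begin{pmatrix}(\frac12\sigma_1+J\partial_t-W)p-4(\Psi\cdot p)\Psi+\xi\sigma_1r\\[2pt]
(\frac12\sigma_1+J\partial_t-W)r+\xi\sigma_1p\end{pmatrix}.
\end{equation}
We write $A_0(\xi)$ for the operator on $L^2(\R)$ with $\Psi=\Psi_0$ and $W=S$. At infinity it acts on $p\pm r$ as $(\frac12\pm\xi)\sigma_1+J\partial_t$. Its essential spectrum therefore has distance $|\xi-\frac12|$ from $0$. We call a $\mathbb C^2$-valued function \emph{even} or \emph{odd} if $\sigma_1p(-t)=\pm p(t)$. Then $\Psi_0$ is even and $A_0$ preserves parity.

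Let $\xi>0$ and $h''=\xi^2h$. The holomorphic vector field associated with $h$ produces the variation
\begin{equation}\label{eq:jacobi}
v_h=h'+hu',\qquad \chi_h=(p_h,r_h)=\Big(h\Psi'+\tfrac12h'\Psi,\ \tfrac1{2\xi}h'\Psi-\tfrac\xi2h\sigma_3\Psi\Big).
\end{equation}
It satisfies $2\Psi\cdot p_h=(h|\Psi|^2)'$. We write $\chi_h^0$ when $\Psi=\Psi_0$. As $\xi\to0$, the pairs $\chi^0_{\cosh\xi t}$ and $\chi^0_{\sinh\xi t}$ tend to $(\Psi_0',0)$ and $(0,\frac12\Psi_0)$. We use these limits as their values at $\xi=0$.

Let $\bfe=\Psi_0/|\Psi_0|$ and $\bfe^\perp=-J\bfe$. Write $p=\sqrt{S/2}\,(p_1\bfe+p_2\bfe^\perp)$, and similarly for $r$. Since $\sigma_1\bfe=S\bfe-T\bfe^\perp$ and $\sigma_1\bfe^\perp=-T\bfe-S\bfe^\perp$, the components of $A_0(\xi)(p,r)$ in this frame are $(E_1,-E_2,E_3,-E_4)$, where
\begin{equation}\label{eq:frame}
\begin{aligned}
E_1&=p_2'-Tp_2-2Sp_1+\xi(Sr_1-Tr_2),& E_2&=p_1'+Sp_2+\xi(Tr_1+Sr_2),\\
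E_3&=r_2'-Tr_2+\xi(Sp_1-Tp_2),& E_4&=r_1'+Sr_2+\xi(Tp_1+Sp_2).
\end{aligned}
\end{equation}
The components of $\chi_h^0$ are
\begin{equation}\label{eq:comp}
(p_1,p_2,r_1,r_2)=\tfrac12\big(h'-Th,\ Sh,\ \xi^{-1}h'-\xi Th,\ -\xi Sh\big),
\end{equation}
and they satisfy $E_1=\dots=E_4=0$.

\begin{lem}\label{lem:kernel}
If $0\le\xi<\frac12$ or $\xi=1$, the $L^2$ kernel of $A_0(\xi)$ is spanned by $\chi^0_{\cosh\xi t}$, which is odd, and $\chi^0_{\sinh\xi t}$, which is even. For all other $\xi\ge0$ it is trivial.
\end{lem}

\begin{proof}
Let $\xi>0$. For a solution of $E_1=\dots=E_4=0$ put
$$X=r_2+\xi p_2,\qquad Y=S(p_1-\xi r_1)+T(p_2+\xi r_2).$$
From \eqref{eq:frame} we get $X'=TX+\xi Y$ and $Y'=TY+\xi X$. Hence $X\pm Y=c_\pm e^{\pm\xi t}\cosh t$. For an element of the kernel, $X$ and $Y$ lie in $L^2(S\,dt)$, so they vanish. The solutions with $X=Y=0$ form a two-dimensional space, which consists of the $\chi_h^0$. By \eqref{eq:comp}, a non-zero $\chi_h^0$ is in $L^2$ exactly when $\xi<\frac12$ or $\xi=1$.

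For $\xi=0$ the system splits into two systems of order two. They have the decaying solutions $p=\Psi_0'$ and $r=\Psi_0$. Since the Wronskians are constant, there are no others.
\end{proof}

We need two computations at $\xi=1$. The kernel is spanned by $\chi^{(1)}=\chi^0_{\cosh t}$ and $\chi^{(2)}=\chi^0_{\sinh t}$, with components $\frac12(0,1,0,-1)$ and $\frac12(S,T,S,-T)$. For both, $|\chi^{(l)}|^2=S/4$ and $2\sigma_1p\cdot r=S^2/4$. Since they have opposite parities,
\begin{equation}\label{eq:slope}
\text{the compression of }\partial_\xi A_0\text{ to }\ker A_0(1)\text{ is }\tfrac2\pi\,\mathrm{Id}.
\end{equation}
Next, let $B$ be the action of $A_0(0)$ on $p$. By \eqref{eq:frame}, the function $\Psi_1=-\sqrt{S/2}\,(S\bfe+T\bfe^\perp)$ satisfies $B\Psi_1=\Psi_0$. Let $A_1$ be the derivative of \eqref{eq:A} at $s=0$ along $\Psi=\Psi_0+s\Psi_1$, $W=2|\Psi|^2+s$. Then, with $\chi^{(2)}=(p,r)$,
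\begin{equation}\label{eq:mass}
\begin{aligned}
\int A_1\chi^{(2)}\cdot\chi^{(2)}&=-\int\Big[(1+4\Psi_0\cdot\Psi_1)|\chi^{(2)}|^2+8(\Psi_1\cdot p)(\Psi_0\cdot p)\Big]\\
&=\int\Big(S^3-\frac S4\Big)=\frac\pi4 .
\end{aligned}
\end{equation}

We now fix $\mu\in(-\mu_0,\mu_0)\setminus Z$, and a small $d>0$ such that $F=\mu$ on the collars $|y|\le4d$ for $\kappa$ near $\frac\pi2$. We will decrease $\mu_0$ twice in Section \ref{sec:linear}, by amounts that depend only on $M$.

\begin{lem}\label{lem:neck}
For large $k$ there are a creased metric $(\gamma,U)$ from Proposition \ref{prop:family}, of type $(2\mu^2,\kappa_k)$ with $\kappa_k=\frac\pi2+O(k^{-1})$, and an even solution $(u,\Psi)$ of \eqref{eq:ode} on $|y|\le3d$, such that
\begin{gather}
|\Psi|+|\Psi'|\le Ce^{-|t|/2},\qquad |\Psi-\Psi_0|\le C|\mu|k^{-1}e^{-|t|/4},\label{eq:est1}\\
|u-U|+|u'-U'|\le Ck^{-1}e^{-|t|},\qquad |u|+k|u'|\le C .\label{eq:est2}
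\end{gather}
Here $C$ is independent of $\mu$, $d$ and $k$. Moreover, with $L_0=e^{u(0)}$, we have $k(\Psi-\Psi_0)-\mu L_0\Psi_1\to0$ uniformly.
\end{lem}

\begin{proof}
Let $L_*=L(0,\frac\pi2)$, and take $L_0\in[L_*/2,2L_*]$ as a parameter. Let $\mathcal X$ be the space of even continuous functions $\Psi$ on $\R$ with norm $\sup e^{|t|/4}|\Psi|$. For $\Psi$ near $\Psi_0$, solve the equation for $u$ in \eqref{eq:ode} with $u(0)=\log L_0$ and $u'(0)=0$. If $d$ is small, the solution exists on $|y|\le4d$, satisfies $|u|+|u_y|\le C$, and is uniformly Lipschitz in $\Psi$.

In $W$, multiply $e^u$ by an even cut-off function of $y$ which is $1$ on $|y|\le3d$ and is supported in $|y|<4d$. The equation for $\Psi$ becomes
$$B(\Psi-\Psi_0)=k^{-1}\mu\,(\text{cut-off})\,e^u\Psi+O(|\Psi-\Psi_0|^2).$$
The operator $B$ has exponents $\pm\frac12$ at infinity, and its kernel is odd. So it has a bounded inverse on $\mathcal X$. The contraction principle gives a solution, continuous in $L_0$, with the second estimate in \eqref{eq:est1} and with the stated limit.

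Write $\Psi=(\alpha,\beta)$, so that $\alpha'=-\frac12\alpha+W\beta$ and $\beta'=\frac12\beta-W\alpha$. For $t$ larger than a fixed constant we have $|W|<\frac12$, so $\beta^2-\alpha^2$ increases to $0$. Thus $|\beta|\le|\alpha|$ and $|\alpha|'\le(-\frac12+|W|)|\alpha|$. Since $\int|W|\,dt\le C$, the first estimate in \eqref{eq:est1} follows.

Let $U$ solve $U_{yy}=-2\mu^2e^{2U}$ on $[0,3d]$ with the Cauchy data of $u$ at $3d$, and extend it evenly. Integrating from $3d$ towards $0$ gives \eqref{eq:est2}, together with
$$e^{U(0)}=L_0+O(k^{-1}),\qquad U_y(0^+)=\int_0^{3kd}e^u|\Psi|^2dt+O(k^{-1})=\frac\pi4L_0+O(k^{-1}).$$
So $U$ solves \eqref{eq:collar} with parameters $L=L_0+O(k^{-1})$ and $\kappa=\frac\pi2+O(k^{-1})$, which are continuous in $L_0$. By the intermediate value theorem we can choose $L_0$ so that $L=L(2\mu^2,\kappa)$. Then $U$ is the collar profile of the metric of type $(2\mu^2,\kappa)$.
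\end{proof}

Multiply $u-U$ and $\sqrt k\,e^{ikx/2}\Psi$ by an even cut-off function of $y$ which is $1$ on $|y|\le2d$ and is supported in $|y|<3d$. Outside the collar use $(U,0)$. This defines a smooth pair on $M$, which we denote by $(u,\psi)$ from now on.

We call a quantity \emph{negligible}, and write $O_*$, if it is $O(e^{-ck})$ for some $c>0$ independent of $k$ and of the Fourier mode under consideration. By \eqref{eq:est1} and \eqref{eq:est2}, the pair $(u,\psi)$ solves \eqref{eq:norm} up to a negligible error.

\section{The linearized operator}\label{sec:linear}

In this section we estimate the inverse of the linearization $\cL=(\cL_1,\cL_2)$ of \eqref{eq:norm} at $(u,\psi)$. It is given by
\begin{align*}
\cL_1(v,\chi)&=-\Delta v+(e^u|\psi|^2-4\mu^2e^{2u})v+2e^u\langle\psi,\chi\rangle,\\
\cL_2(v,\chi)&=\cA\chi-\mu e^uv\psi,\qquad \cA\chi=(D-\mu e^u-2|\psi|^2)\chi-4\langle\psi,\chi\rangle\psi .
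\end{align*}
Let $\mathcal K$ be the real span of $i\psi$, $\bfj\psi$ and $i\bfj\psi$.

\begin{prop}\label{prop:linear}
For every $\varepsilon>0$ and all large $k$, we have $\|(v,\chi)\|\le e^{\varepsilon k}\|\cL(v,\chi)\|$ for all $(v,\chi)\in H^2\times H^1$ with $\chi\perp\mathcal K$.
\end{prop}

On the collar we expand
$$v=\sum_{j\in\mathbb Z}v_je^{ijx},\qquad \chi=\sqrt k\sum_{j\in\mathbb Z}s_je^{i(k/2+j)x}.$$
For $j\ge0$ put $\xi=j/k$, and define $\chi_j=(p_j,r_j)$ by $p_j+r_j=s_j$ and $p_j-r_j=\overline{s_{-j}}$. We call $(v_j,\chi_j)$ the \emph{mode} $j$, and we measure $\chi_j$ in $L^2(dt)$. The operator $\cL$ preserves modes and parity, where parity of $v$ has its usual meaning. The operator $\cA$ acts on $\chi_j$ as $kA(\xi)$. On $|y|\le2d$ the equation $\cL(v,\chi)=0$ reads
\begin{equation}\label{eq:modes}
\begin{aligned}
A(\xi)\chi_j&=(k^{-1}\mu e^uv_j\Psi,\ 0),\\
v_j''&=\big(\xi^2+k^{-1}e^u|\Psi|^2-4k^{-2}\mu^2e^{2u}\big)v_j+2k^{-1}e^u\,\Psi\cdot p_j .
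\end{aligned}
\end{equation}
By conformal invariance, or by substitution using \eqref{eq:ode}, the pairs $(v_h,\chi_h)$ of \eqref{eq:jacobi} are exact solutions of \eqref{eq:modes}. By \eqref{eq:est1},
\begin{equation}\label{eq:diff}
k(A_0-A)=\mu e^u+O(|\mu|e^{-|t|/4}).
\end{equation}

Let $0<\delta<\frac18$. We call the mode $j$ \emph{low} if $\xi\le\frac12-\delta$, an \emph{edge mode} if $|\xi-\frac12|<\delta$, and \emph{high} otherwise. The spinor $\chi_j$ contains the frequencies $k(\frac12\pm\xi)$. A frequency is \emph{slow} if its modulus is less than $\delta k$. The slow frequencies are exactly the lower frequencies of the edge modes.

A spinor $\phi$ with compact support in the collar and without slow frequencies satisfies $\|D\phi\|\ge\delta k\|\phi\|$. Let $I'\Subset I$ be fixed intervals in $\{|y|\le 2d\}$, and let $\chi$ have no slow frequencies. Applying this inequality to a cut-off of $e^{-\delta k\operatorname{dist}(y,I')/2}\chi$ gives
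\begin{equation}\label{eq:decay}
\|\chi\|_{L^2(S^1\times I')}\le C_\delta k^{-1}\|(D-\mu e^u)\chi\|_{L^2(S^1\times I)}+O_*\|\chi\|_{L^2(S^1\times I)} .
\end{equation}
We use \eqref{eq:decay} away from $y=0$, where $\psi$ is negligible.

Fix even cut-off functions $\vartheta$ and $\vartheta_1$ of $y$. The first is $1$ on $|y|\le d/2$ and is supported in $|y|<d$. The second is $1$ on $|y|\le d$ and is supported in $|y|<3d/2$.

\subsection{High modes and edge modes}

\begin{lem}\label{lem:high}
If $\delta$ is small enough, there is $C$ such that for large $k$ we have $\|\chi\|\le C\|\cA\chi\|$ for all $\chi\in H^1$ which are orthogonal to $\bfj\psi$ and $i\bfj\psi$ and whose low modes vanish on $|y|\le d$.
\end{lem}

\begin{proof}
Let $\tau>0$ be a small number, to be fixed at the end. If $\delta$ is small and $k$ is large, then for $|\xi-\frac12|<\delta$ we have
\begin{equation}\label{eq:nonconc}
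\|e^{-|t|/4}f\|\le\tau\|f\|+C_\tau\|A_0(\xi)f\|,
\end{equation}
with all norms taken on $|t|\le kd$. Otherwise we find a sequence with $\xi\to\frac12$, $k\to\infty$, $\|e^{-|t|/4}f\|=1$, $\|f\|\le1/\tau$ and $A_0(\xi)f\to0$. A subsequence converges in $L^2_{loc}$ to a non-zero element of the $L^2$ kernel of $A_0(\frac12)$, which contradicts Lemma \ref{lem:kernel}.

Fix such a $\delta$. Suppose that $\|\chi\|=1$ and $\|\cA\chi\|\to0$ along a sequence $k\to\infty$. Then $\|\chi\|_{H^1}\le Ck$.

\medskip\noindent\textbf{Step 1.} The high part of $\vartheta\chi$ tends to $0$ in $L^2$.

By \eqref{eq:decay}, $\cA$ applied to this part tends to $0$. Its modes $\chi_j$ have compact support, so we may regard them as functions on $\R$.

If $\xi\geq\frac12+\delta$ stays away from $1$, then $A_0(\xi)^{-1}$ is uniformly bounded by Lemma \ref{lem:kernel}. Near $\xi=1$, \eqref{eq:slope} gives $\|A_0(\xi)^{-1}\|\le C|\xi-1|^{-1}$ with an absolute constant. For $j\neq k$ we have $|\xi-1|\ge1/k$. So if $\mu_0$ is small, \eqref{eq:diff} yields $\|kA(\xi)\chi_j\|\ge c\|\chi_j\|$ for all high $j\ne k$.

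For $j=k$ write $\chi_k=a_1\chi^{(1)}+a_2\chi^{(2)}+\chi^\perp$ with $\chi^\perp\perp\ker A_0(1)$. By \eqref{eq:diff}, $\|\chi^\perp\|=O(k^{-1})$. The spinor $\bfj\psi$ lies in the mode $k$ and is a multiple of $(J\Psi,-J\Psi)$, while $\chi^{(1)}=-\frac12(J\Psi_0,-J\Psi_0)$. The orthogonality assumption therefore gives $a_1=o(1)$. Finally, by Lemma \ref{lem:neck} and \eqref{eq:mass},
$$o(1)=\int kA\chi_k\cdot\chi^{(2)}=\int\chi_k\cdot k(A-A_0)\chi^{(2)}=\frac\pi4\mu L_0a_2+o(1).$$
So $a_2\to0$, and Step 1 follows.

\medskip\noindent\textbf{Step 2.} Reduction to slow frequencies.

In the rest of the proof $C$ is independent of $\tau$ and $\delta$. By Step 1, \eqref{eq:nonconc} and \eqref{eq:diff}, the norm of $e^{-|t|/4}\chi$ on $|y|\le d$ is at most $C\tau$ for large $k$. On this set write
$$D\chi=G+N,\qquad G_j=kA_0(\xi)\chi_j .$$
Then $|N|\le Cke^{-|t|}|\chi|$. By \eqref{eq:diff},
\begin{equation}\label{eq:G}
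\|G-\mu e^u\chi\|+\|e^{-|t|/4}G\|\le C\tau .
\end{equation}
Let $P$ be the projection onto the slow frequencies. The upper frequency of an edge mode is at least $k/2$. The part of $\vartheta\chi$ with these frequencies thus has norm at most $2k^{-1}\|D(\vartheta\chi)\|\le C\tau$. Together with Step 1, this gives $\|\vartheta(1-P)\chi\|\le C\tau$.

Let $\phi$ solve $D\phi=PN$ on $0<|y|<d$, with slow frequencies and with $\phi=0$ at $|y|=d$. The homogeneous solutions grow at most like $e^{\delta|t|}$. Hence $|\phi_j(t)|\le Ce^{-|t|/2}\|e^{-|t|/4}\chi_j\|$. So $\|\phi\|\le C\tau$, and $\phi$ is negligible in $H^1$ on $|y|\ge d/2$. The spinor $\tilde s=P\chi-\phi$ satisfies $D\tilde s=PG$ on both sides of $\gamma$.

\medskip\noindent\textbf{Step 3.} The boundary condition.

For an edge mode take $h=e^{\xi t}$. By \eqref{eq:comp}, the components of $\chi_h^0$ satisfy
$$p_h+r_h=O(e^{-|t|/2}),\qquad p_h-r_h=(\xi-1)\mathbf 1_{t>0}\,E+O(e^{-|t|/2}),$$
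where $E=e^{(\xi-1/2)t}(1,0)$ solves $((\frac12-\xi)\sigma_1+J\partial_t)E=0$. Apply Green's formula for $A_0(\xi)$ to $\chi_j$ and $\chi_h^0$ on $|t|\le kd$. Apply it also for $(\frac12-\xi)\sigma_1+J\partial_t$ to the $(p-r)$-component of $\tilde s$ and to $E$ on $0<t\le kd$. When we subtract the corresponding multiples of the two identities, the terms containing $E$ cancel, except for the boundary term at $t=0^+$. That term is the second component of $\tilde s$ in the mode $j$. It is therefore bounded by
$$Ck^{-1}\|e^{-|t|/4}G_j\|+O_* .$$
Using $h=e^{-\xi t}$, we get the same bound for the first component at $t=0^-$.

Define $\phi^*=e^{-|t|}(0,\tilde s_2|_{\gamma^+})$ for $y>0$, and $\phi^*=e^{-|t|}(\tilde s_1|_{\gamma^-},0)$ for $y<0$. By \eqref{eq:G}, we have $\|\phi^*\|+\|D\phi^*\|\le C\tau$ on $\Omega$. The spinor
$$\tilde\chi=\chi-\vartheta\big((1-P)\chi+\phi+\phi^*\big)\in H^1(\Omega)$$
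satisfies \eqref{eq:zigzag}, and $\|\tilde\chi-\chi\|\le C\tau$.

We claim that $\|(D-\mu e^U)\tilde\chi\|\le C\tau$. On $|y|\le d/2$ we have $D\tilde\chi=PG-D\phi^*$, so the claim follows there from \eqref{eq:G} and \eqref{eq:est2}. On the rest of $M$, the spinors $\psi$, $\phi$ and $\phi^*$ are negligible, $\cA\chi\to0$, and the term containing the derivative of $\vartheta$ tends to $0$ by \eqref{eq:decay}. This proves the claim.

Now \eqref{eq:Z} gives $1\le C\tau$, which is false if $\tau$ is small enough.
\end{proof}

From now on $\delta$ is fixed as in Lemma \ref{lem:high}.

\subsection{Low modes}

For a low mode put $\beta=\frac14(\frac12-\xi)$ and
$$\|v\|_*=\sup_{|y|\le3d/2}e^{-(\xi+\beta)|t|}(|v|+|v'|).$$

\begin{lem}\label{lem:low}
Suppose that $\|(v,\chi)\|\le1$, $\chi\perp i\psi$, and $\cL(v,\chi)$ is negligible in $L^2$. For each low $j\ge1$ there is a combination $h$ of $\cosh\xi t$ and $\sinh\xi t$, with bounded coefficients, such that
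$$\|v_j-v_h\|_*+\|\vartheta_1(\chi_j-\chi_h)\|=O_* .$$
For $j=0$, the same holds for the odd part, with a constant $h$ and $\chi_h=(h\Psi',0)$. The even part satisfies
\begin{equation}\label{eq:zero}
\|v_0^{\rm even}-a_0\|_*+\|\vartheta_1\chi_0^{\rm even}\|\le Ck^{-1}|a_0|+O_*,\qquad a_0=v_0(0).
\end{equation}
\end{lem}

\begin{proof}
By elliptic estimates, $(v,\chi)$ is bounded by a power of $k$ in $H^2\times H^1$. By \eqref{eq:decay}, the low modes of $\chi$ are negligible on $d\le|y|\le3d/2$. So are the $\chi_h$, since they decay like $e^{-(1/2-\xi)|t|}$. We treat each parity separately, and first let $j\ge1$.

By Lemma \ref{lem:neck}, $\vartheta_1\chi_h-\chi_h^0\to0$ in $L^2$ for $h=\cosh\xi t$ and $h=\sinh\xi t$, uniformly in $j$. So we can choose $h$ such that $\hat\chi=(\hat p,\hat r)=\vartheta_1(\chi_j-\chi_h)$ is orthogonal to $\ker A_0(\xi)$. Put $\hat v=v_j-v_h$. Then $(\hat v,\hat\chi)$ solves \eqref{eq:modes} on $|y|\le 3d/2$ up to negligible errors, and $\hat\chi$ has compact support. By Lemma \ref{lem:kernel} and \eqref{eq:diff},
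$$\|\hat\chi\|\le C|\mu|k^{-1}\|\hat v\|_*+O_* .$$
In the even case put $a=\hat v(0)$ and $v^0=\cosh\xi t$. In the odd case put $a=\hat v'(0)$ and $v^0=\xi^{-1}\sinh\xi t$. Variation of constants in the second equation of \eqref{eq:modes} gives
$$\|\hat v-av^0\|_*\le Ck^{-1}(\|\hat v\|_*+\|\hat\chi\|)+O_* .$$
Therefore
\begin{equation}\label{eq:hat}
\|\hat v-av^0\|_*\le Ck^{-1}|a|+O_*,\qquad \|\hat\chi\|\le C|\mu|k^{-1}|a|+O_* .
\end{equation}
For $\xi\le\frac14$, the constants here and below are independent of $\mu$, $d$ and $\delta$. It remains to show that $a$ is negligible.

Let $f=\xi^{-1}\sinh\xi t$ in the even case and $f=\cosh\xi t$ in the odd case. Pair the first equation of \eqref{eq:modes} for $(\hat v,\hat\chi)$ with $\vartheta_1\chi_f$. Use the symmetry of $A$ and the same equation for $(v_f,\chi_f)$, and divide by $\mu/k$. This gives
$$\int\vartheta_1e^u\hat v\;\Psi\cdot p_f=\int\vartheta_1e^uv_f\;\Psi\cdot\hat p+O_* .$$
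Since $2\Psi\cdot p_f=(f|\Psi|^2)'$, integration by parts and \eqref{eq:hat} give
\begin{equation}\label{eq:solv}
\Big|\int\vartheta_1f|\Psi|^2(e^u\hat v)'\,dt\Big|\le C|\mu|k^{-1}|a|+O_* .
\end{equation}

\medskip\noindent\textbf{Case 1.} The odd part.

By \eqref{eq:hat} and \eqref{eq:est2},
$$(e^u\hat v)'=aL_0\cosh\xi t+O\big(k^{-1}|a|+O_*\big)e^{(\xi+2\beta)|t|}.$$
The error is integrable against $f|\Psi|^2$, because $2\xi+2\beta-1=-6\beta$. So the left side of \eqref{eq:solv} is at least $c|a|-O_*$, and $a$ is negligible.

\medskip\noindent\textbf{Case 2.} The even part.

Integrate the equations for $\hat v''$ and $u''$ once, starting from $t=0$, and use \eqref{eq:hat} and \eqref{eq:est1}. We obtain
\begin{align*}
(e^u\hat v)'={}&aL_0\Big[\xi\sinh\xi t+\frac{L_0}{2k}\int_0^t\operatorname{sech}s\,(\cosh\xi s+\cosh\xi t)\,ds\Big]\\
&+O\big(k^{-1}(\xi^2+k^{-1})|a|+O_*\big)e^{(\xi+2\beta)|t|}.
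\end{align*}
Both terms in the square bracket have the sign of $t$, and so has $f$. Hence for large $k$ the left side of \eqref{eq:solv} is at least $c(\xi^2+k^{-1})|a|-O_*$, where $c>0$ depends only on $M$. If $\xi\le\frac14$, this lower bound absorbs the right side of \eqref{eq:solv} provided that $\mu_0$ is small. If $\xi>\frac14$, it does so for large $k$. Thus $a$ is negligible.

\medskip
For $j=0$ the equation for $r_0$ decouples. The kernel of its limit operator is spanned by $\Psi_0$, and $\chi\perp i\psi$. So $\vartheta_1r_0$ is negligible. The odd part of $(v_0,p_0)$ is treated as in Case 1, with $f=1$ and $v^0=t$. On even functions $B$ is invertible, so \eqref{eq:hat} holds with $h=0$. This is \eqref{eq:zero}.
\end{proof}

\subsection{Matching with the limit problem}

\begin{proof}[\textbf{Proof of Proposition \ref{prop:linear}}]
If the statement is false, then along a sequence $k\to\infty$ we have $\|(v,\chi)\|=1$, $\chi\perp\mathcal K$ and $\cL(v,\chi)=O_*$. As before, $(v,\chi)$ is bounded by a power of $k$ in $H^2\times H^1$. Let $\Pi$ be the projection onto the low modes.

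\medskip\noindent\textbf{Step 1.} The modes which are not low are negligible.

Put $\chi^*=\chi-\vartheta_1\Pi\chi$. By \eqref{eq:decay},
$$\cA\chi^*=\mu e^u\psi\,\vartheta_1(1-\Pi)v+O_* .$$
If $j$ is not low, then $j\ge3k/8$, and the potential $j^2+e^u|\psi|^2-4\mu^2e^{2u}$ in the equation for $v_j$ is at least $j^2/2$. We apply the energy estimate with the weight $\exp(-\frac k8(|y|-\frac74d)_+)$ and a cut-off near $|y|=2d$. Since $|\psi|\le C\sqrt k$, it gives
$$\|(1-\Pi)v\|_{L^2(|y|\le7d/4)}\le Ck^{-3/2}\|\chi^*\|+O_* .$$
Hence $\|\cA\chi^*\|\le Ck^{-1}\|\chi^*\|+O_*$. By Lemma \ref{lem:high}, $\chi^*$ is negligible. By elliptic estimates, $\vartheta_1(1-\Pi)v$ is then negligible in $H^2$.

\medskip\noindent\textbf{Step 2.} The low modes nearly satisfy \eqref{eq:trans}.

For each low $j$, write the second equation of \eqref{eq:modes} as
$$v_j''-(\xi^2-4k^{-2}\mu^2e^{2U})v_j=N_j+O_* ,$$
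where
$$N_j=\big(k^{-1}e^u|\Psi|^2-4k^{-2}\mu^2(e^{2u}-e^{2U})\big)v_j+2k^{-1}e^u\,\Psi\cdot p_j .$$
Then $|N_j|\le Ck^{-1}(e^{-|t|}|v_j|+e^{-|t|/2}|p_j|)$. On $0<|y|\le d$, let $\phi_j$ solve the same equation with right side $N_j$ and zero Cauchy data at $|y|=d$. Since $\xi\le\frac12-\delta$, the function $\phi_j$ is bounded by $e^{-|t|/2}$ times a power of $k$. So it is negligible in $H^2$ on $|y|\ge d/2$. Let $\phi$ be the real function with these modes, and put
$$\tilde v=v-\vartheta_1(1-\Pi)v-\vartheta\phi .$$
Then $-\Delta\tilde v-4\mu^2e^{2U}\tilde v$ is negligible in $L^2(\Omega)$, and $\tilde v$ has only low modes near $\gamma$.

The Cauchy data of $\tilde v_j$ at $0^\pm$ depend linearly on $(v_j,\chi_j)$. They differ from those of $v_j$ at $0$ by at most a power of $k$ times $\int e^{\xi|t|}|N_j|\,dt$. We split $(v_j,\chi_j)$ as in Lemma \ref{lem:low} and consider the three pieces.

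The negligible remainder contributes a negligible amount, because $2\xi+\beta<1$ and $\xi\le\frac12-\delta$.

The piece $(v_h,\chi_h)$ contributes the solution of the homogeneous equation which has the Cauchy data of $v_h$ at $y=\pm d$. The function $h'+hU'$ solves the same equation on each side. By \eqref{eq:est2}, their data at $y=\pm d$ differ by $O(e^{(\xi-1)kd})$. Their data at $0^\pm$ thus differ by at most $e^{(2\xi-1)kd}$ times a power of $k$, which is negligible. By \eqref{eq:collar}, the function $(h'+hU')e^{ijx}$ satisfies \eqref{eq:trans} exactly, with
\begin{equation}\label{eq:weta}
w=h'(0)e^{ijx},\qquad \eta=k^{-1}h(0)e^{ijx}.
\end{equation}

For the even part of the mode $0$, \eqref{eq:zero} gives
\begin{align*}
\tilde v(0^\pm)&=a_0+O(k^{-1}|a_0|)+O_*,\\
\pm\partial_y\tilde v(0^\pm)&=a_0\int_0^{kd}e^u|\Psi|^2dt+O(k^{-1}|a_0|)+O_*=b\,a_0+O(k^{-1}|a_0|)+O_* .
\end{align*}
So this part satisfies \eqref{eq:trans} up to $O(k^{-1}|a_0|)+O_*$. Moreover $|a_0|\le C\|\tilde v\|_{H^1(\Omega)}+O_*$ by the trace theorem.

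\medskip\noindent\textbf{Step 3.} Conclusion.

By Step 2 and \eqref{eq:Q}, we have $Q(\tilde v)\le Ck^{-1}\|\tilde v\|_{H^1(\Omega)}^2+O_*$. By Proposition \ref{prop:family}, $\tilde v$ is negligible in $H^1(\Omega)$. So $a_0$ and the traces of $\tilde v$ are negligible. By \eqref{eq:weta} and $\xi\ge1/k$ for $j\geq1$, the coefficients of all the functions $h$ are negligible. Lemma \ref{lem:low} now shows that $\vartheta_1\Pi\chi$ and the norms $\|v_j\|_*$ are negligible, and then so is $\phi$. Together with Step 1, this shows that $(v,\chi)$ is negligible in $L^2$. This contradicts $\|(v,\chi)\|=1$.
\end{proof}

\section{Existence of solutions}\label{sec:proof}

In this section we correct the approximate solutions to exact ones.

\begin{proof}[\textbf{Proof of Theorem \ref{thm:2}}]
Define $\mathcal F=(\mathcal F_1,\mathcal F_2):H^2\times H^1\to L^2\times L^2$ by
\begin{align*}
\mathcal F_1(\tilde u,\tilde\psi)&=-\Delta\tilde u+K_g-2\mu^2e^{2\tilde u}+e^{\tilde u}|\tilde\psi|^2,\\
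\mathcal F_2(\tilde u,\tilde\psi)&=-\tfrac2\mu\big(D-\mu e^{\tilde u}-2\mu^{-1}F|\tilde\psi|^2\big)\tilde\psi .
\end{align*}
We have $\|\mathcal F(u,\psi)\|\le e^{-c_0k}$ for some $c_0>0$ and all large $k$. Since $F=\mu$ on the support of $\psi$, the derivative of $\mathcal F$ at $(u,\psi)$ is the self-adjoint operator $\widehat\cL=(\cL_1,-\frac2\mu\cL_2)$.

Every real combination $q$ of $i$, $\bfj$ and $i\bfj$ is pointwise skew and commutes with $D$. Therefore
\begin{equation}\label{eq:sym}
\widehat\cL(0,q\psi)=(0,q\mathcal F_2(u,\psi)),\qquad \int_M\langle\mathcal F_2(\tilde u,\tilde\psi),q\tilde\psi\rangle=0\quad\text{for all }(\tilde u,\tilde\psi).
\end{equation}
Also $\|\psi\|^2\to\pi^2$.

Let $\mathcal P$ be the orthogonal projection onto the complement of $\{0\}\times\mathcal K$, and take $\varepsilon=c_0/10$ in Proposition \ref{prop:linear}. By the first identity in \eqref{eq:sym}, the self-adjoint operator $\mathcal P\widehat\cL\mathcal P$ on this complement is bounded below in norm by $e^{-2\varepsilon k}$. So it is invertible. By elliptic estimates, its inverse has norm at most $e^{3\varepsilon k}$ as a map into $H^2\times H^1$.

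Since $H^2\subset L^\infty$ and $H^1\subset L^6$, the nonlinear remainder of $\mathcal F$ has Lipschitz constant at most $k^Cr$ on the ball of radius $r\le1$ around $(u,\psi)$. The contraction principle in the ball of radius $e^{-6\varepsilon k}$ gives a correction $(v,\chi)$ with
$$\mathcal F(u+v,\psi+\chi)=(0,q\psi)$$
for some $q$. Pair this equation with $q(\psi+\chi)$ and use the second identity in \eqref{eq:sym}. We get $|q|^2(\pi^2+o(1))=0$, so $q=0$.

Thus $(u+v,\psi+\chi)$ solves \eqref{eq:norm}. By elliptic regularity it is a classical solution, it is smooth if $F$ is smooth, and $(v,\chi)$ is negligible in $C^0$.

Let $(\gamma_\infty,U_\infty)$ be the creased metric of type $(2\mu^2,\frac\pi2)$. Since $\kappa_k\to\frac\pi2$, the creased metrics of Lemma \ref{lem:neck} converge to it, and $u\to U_\infty$ uniformly by \eqref{eq:est2}. By \eqref{eq:est1},
$$|\psi|^2=\tfrac k2\operatorname{sech}(ky)+O(e^{-k|y|/2})$$
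on the collar, and $\psi=0$ elsewhere. Hence $|\psi|^2dx\,dy$ converges weakly to $\frac\pi2dx$ on $\gamma_\infty$, and $\int_M|\psi|^4=\pi k+O(1)$. We return to the variables of \eqref{eq:main} and to the original metric $g$. With $u_\infty=U_\infty+\log|\mu|$, all the assertions follow.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:1}}]
Apply Theorem \ref{thm:2} with $F\equiv\mu$. The solutions are smooth, and their energies tend to infinity by (3).
\end{proof}

\end{document}
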